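\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath,amscd}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}
\newcommand{\Motc}{\mathrm{Mot}^{\mathrm{comm}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
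\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Commutative motives over $k^{tC_p}$ are compactly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. We prove that the localizing motives over $k^{tC_p}$ which come from commutative algebra form a compactly generated $\infty$-category. In particular, over this base, the motive of every quasi-compact quasi-separated $k$-scheme is built from motives of smooth and proper categories. This is the opposite of the behaviour found by Efimov and Ramzi in characteristic zero.
\end{abstract}

\section*{Introduction}

Let $\Mot_R$ be the category of localizing motives of Blumberg--Gepner--Tabuada \cite{BGT} over a commutative ring spectrum $R$. Efimov proved that it is rigid, and so dualizable \cite{rigidity}. One would like to know whether it is compactly generated. Smooth and proper categories have compact motives, so this is a weak form of the question of whether compactification and resolution of singularities hold for noncommutative motives.

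Efimov gave a negative answer for $R=\Q[x]$ \cite{rigidity}, and Ramzi gave one for every connective $R$ with $R_\Q\neq 0$ \cite{Ramzi}. In Ramzi's theorem the failure is already visible in commutative algebra: the motive of the square-zero extension $R\oplus\Sigma R$ is not built from compact motives. The reason is Hodge-to-de Rham degeneration \cite{kaledin,akhil}, which Efimov had used earlier to obstruct smooth compactifications \cite{compactification}. Ramzi suggests that compact generation fails over every nonzero base. He points to two kinds of bases which his argument does not reach, the nonconnective ones and those supported at a prime.

We show that over a base of both kinds, all of commutative algebra \emph{is} built from compact motives. Fix an algebraically closed field $k$ of characteristic $p>0$, and put
$$G=C_p,\qquad R=k^{tG}.$$
If $S$ is an ordinary commutative $k$-algebra with a $G$-action, then $S^{tG}$ is a commutative $R$-algebra. For the trivial action it is $S\otimes_kR$. Let $\Motc_R\subset\Mot_R$ be the localizing subcategory generated by the motives of all the $S^{tG}$.

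\begin{thm*}
The category $\Motc_R$ is generated, as a localizing subcategory of $\Mot_R$, by motives of smooth and proper $R$-linear categories. In particular, it is compactly generated, by objects which are compact in $\Mot_R$.
\end{thm*}

\begin{cor*}
The motives of the following lie in the localizing subcategory generated by the motives of smooth and proper $R$-linear categories:
\begin{enumerate}
\item the categories $\Perf(X)\otimes_kR$, for all quasi-compact quasi-separated $k$-schemes $X$;
\item the trivial square-zero extensions $R\oplus\Sigma^jR$, for $j\in\Z$.
\end{enumerate}
The same holds after base change to any commutative $R$-algebra.
\end{cor*}

Thus a map of finitary localizing invariants which is an equivalence on smooth and proper $R$-linear categories is an equivalence on all schemes, however singular or far from proper. We use neither resolution of singularities nor compactifications.

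\begin{rmk*}
We do not decide whether all of $\Mot_R$ is compactly generated. What the Theorem gives is an alternative: either Ramzi's suggestion is false for $R$, or there is a motive over $R$ which cannot be built from the commutative algebras $S^{tG}$. Note also that every nonzero commutative $\mathbb F_p$-algebra spectrum $R_0$ has a faithful extension to which the Corollary applies, namely $R_0\otimes_{\mathbb F_p}R$.
\end{rmk*}

The proof rests on an object which has no counterpart in characteristic zero: a nonzero smooth and proper $R[t]$-linear category which vanishes when $t$ is inverted. It is the Tate category of a family of elliptic curves on which $G$ acts by translation by a $p$-torsion point. This point becomes zero in a supersingular fibre. Tensoring with this category cuts a smooth category down to an infinitesimal neighbourhood of the zero locus of a function, and keeps it smooth. A Rees construction and excision then reduce the motive of any commutative algebra to such neighbourhoods of a point.

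Several ingredients are borrowed. Our Tate categories are coherent analogues of those of Treumann \cite{Treumann}. The degenerating torsion point is the one carried by the Igusa curve \cite{KM}. Triangular actions like those of Proposition~\ref{prop:triangular} were used by Fleischmann and Woodcock to study modular Galois extensions \cite{FW}. The excision theorem is due to Land and Tamme \cite{LT}.

\section*{Conventions}

``Category'' means $\infty$-category. For a commutative ring spectrum $\Lambda$, a $\Lambda$-linear category is a $\Perf(\Lambda)$-module in small idempotent complete stable categories. We say that objects generate such a category if they do so as a thick subcategory. Smooth and proper is the same as dualizable. Tensor products are derived, and the motive of an algebra is that of its category of perfect modules.

We write $R[t]=R\otimes_kk[t]$ and $R[t]/t^n=R\otimes_kk[t]/t^n$. If $t$ acts on $M$, then $M/t$ is its cofiber. For an $R[t]$-algebra $B$, we let $\Perf_t(B)$ be the kernel of $\Perf(B)\to\Perf(B[t^{-1}])$.

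We fix a generator $\sigma$ of $G$ and put $\delta=\sigma-1\in k[G]$, so that $\delta^p=0$ and $\delta^{p-1}$ is the norm. We also fix a nonzero class $z\in H^2(G,k)$, so that $R=k^{hG}[z^{-1}]$.

\section{Preliminaries}

We need two results from the literature.

\begin{thm}[Efimov \cite{rigidity}]\label{thm:rigid}
For every commutative ring spectrum $\Lambda$, the symmetric monoidal category $\Mot_\Lambda$ is rigid. In particular, it is dualizable and its unit is compact.
\end{thm}

\begin{thm}[{Land--Tamme \cite[Corollary 1.4]{LT}}]\label{thm:LT}
Let $B=B_1\times_{B_{12}}B_2$ be a pullback of $R$-algebras such that $B_1\otimes_BB_2\to B_{12}$ is an equivalence. Then every localizing invariant of $R$-linear categories sends this square to a pullback square.
\end{thm}

The statement in \cite{LT} is over the sphere. Its proof consists of an exact sequence and a semi-orthogonal decomposition, both of which are $R$-linear when the rings are $R$-algebras.

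Theorem~\ref{thm:rigid} shows that motives of smooth and proper categories are compact. It also lets us argue with homotopy groups:

\begin{lm}\label{lm:test}
Let $\cS\subset\Mot_R$ be the localizing subcategory generated by a set of compact objects. A motive $M$ lies in $\cS$ if $E(M)=0$ for every colimit-preserving functor $E:\Mot_R\to\Sp$ which vanishes on $\cS$.
\end{lm}
\begin{proof}
The Bousfield localization $Q:\Mot_R\to\Mot_R$ with kernel $\cS$ preserves colimits, because the generators of $\cS$ are compact. Since $\Mot_R$ is dualizable, it has a fully faithful colimit-preserving functor to a compactly generated category. So the colimit-preserving functors $F:\Mot_R\to\Sp$ are jointly conservative. Apply the hypothesis to the functors $FQ$.
\end{proof}

Recall that on complexes with cohomology in a fixed bounded range, $(-)^{tG}$ preserves filtered colimits and agrees with $(-)^{hG}[z^{-1}]$.

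\begin{lm}\label{lm:tate}
Let $\Lambda$ be a polynomial ring over $k$ in finitely many variables, with trivial action. Let $H,H'$ be bounded complexes of $\Lambda$-modules with $G$-action.
\begin{enumerate}
\item If the cohomology of $H$ is finitely generated, then $H$ lies in the thick subcategory generated by the trivial representation $\Lambda$. In particular, $H^{tG}$ is perfect over $\Lambda\otimes_kR$.
\item The map $H^{tG}\otimes_{\Lambda\otimes_kR}H'^{\,tG}\to(H\otimes_\Lambda H')^{tG}$ is an equivalence.
\end{enumerate}
\end{lm}
\begin{proof}
For (1), filter the cohomology modules by the powers of $\delta$ and use that $\Lambda$ is regular. For (2) with $\Lambda=k$, filtered colimits and (1) reduce us to $H=k$. The general case follows by the Koszul resolution of $\Lambda$ over $\Lambda\otimes_k\Lambda$.
\end{proof}

Call a polynomial ring $k[x_1,\dots,x_d]$ with $G$-action \emph{triangular} if $\delta x_i\in k[x_1,\dots,x_{i-1}]$ for all $i$.

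\begin{prop}\label{prop:triangular}
\begin{enumerate}
\item If $P$ is triangular, then $P^{tG}$ is smooth over $R$.
\item For every commutative $k$-algebra $S$ with $G$-action, the $R$-algebra $S^{tG}$ is a filtered colimit of algebras $P^{tG}$ with $P$ triangular.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $D_i=P\otimes_{k[x_1,\dots,x_i]}P$, with the diagonal action. The element $x_i\otimes1-1\otimes x_i$ of $D_{i-1}$ is invariant and is not a zero divisor, and the quotient by it is $D_i$. Hence $D_d=P$ lies in the thick subcategory of equivariant $P\otimes_kP$-modules generated by $D_0=P\otimes_kP$. Now apply $(-)^{tG}$ and Lemma~\ref{lm:tate}(2).

(2) We construct an equivariant map $P_\infty\to S$ which is bijective on Tate cohomology. Here $P_\infty$ is a polynomial ring on a well-ordered set of variables, and $\delta$ sends each variable to a polynomial in earlier ones. This suffices. Indeed, by induction on the order, each variable belongs to a finite set of variables which generates a $G$-stable subalgebra. So $P_\infty$ is a filtered union of triangular algebras.

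Start with $P_0=\mathrm{Sym}_k(S)$, using a basis of $S$ adapted to the kernels of the powers of $\delta$. The map $P_0\to S$ has a $k[G]$-linear section, so it is surjective on Tate cohomology. Suppose that $f:P_n\to S$ has been constructed. Tate cohomology is $2$-periodic, with
$$\hat H^0=\ker\delta/\operatorname{im}\delta^{p-1},\qquad \hat H^{-1}=\ker\delta^{p-1}/\operatorname{im}\delta.$$
We obtain $P_{n+1}$ by adjoining variables for every class in the kernel of $f$ on these two groups.
\begin{itemize}
\item If $\delta a=0$ and $f(a)=\delta^{p-1}b$, adjoin $v_1,\dots,v_{p-1}$ with $\delta v_1=a$ and $\delta v_j=v_{j-1}$, and put $f(v_j)=\delta^{p-1-j}b$. Then $a=\delta^{p-1}v_{p-1}$.
\item If $\delta^{p-1}a=0$ and $f(a)=\delta b$, adjoin $v$ with $\delta v=a$, and put $f(v)=b$.
\end{itemize}
In both cases $\sigma^p-1=\delta^p$ kills the new variables, so we do get an action of $G$. The extension of $f$ is equivariant, and the class of $a$ dies in $P_{n+1}$. Take $P_\infty=\bigcup_nP_n$.
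\end{proof}

\section{A smooth and proper category supported at the origin}

Let $Y$ be a smooth quasi-projective $k$-scheme with a $G$-action. The category $\Perf([Y/G])$ is linear over $k^{hG}$, and we put
$$\cT(Y)=\Perf([Y/G])\otimes_{k^{hG}}\Perf(R).$$
It is generated by equivariant perfect complexes, and the mapping spectrum between two of them is $\RHom_Y(M,N)^{tG}$. An invariant function $t$ on $Y$ makes $\cT(Y)$ an $R[t]$-linear category.

\begin{lm}\label{lm:generate}
Let $t:Y\to\A^1$ be smooth and invariant. Suppose that $G$ acts trivially on $Y_0=t^{-1}(0)$ and freely on its complement. Let $\cL$ be an equivariant line bundle on $Y$ which is ample on $Y_0$. Then $t$ acts nilpotently on every object of $\cT(Y)$, and $\cT(Y)$ is generated by the objects $\cL^m/t$, $m\in\Z$. In particular, it is generated by the $\cL^m$.
\end{lm}
\begin{proof}
Let $M\in\Perf([Y/G])$. The quotient $[(Y\setminus Y_0)/G]$ is a smooth scheme, so some power $z^a:M\to M[2a]$ vanishes on it. Hence $t^bz^a$ vanishes on $M$ for some $b$, and $t^b$ vanishes on $M$ in $\cT(Y)$. There, $M$ is therefore a retract of $M/t^b$, and so lies in the thick subcategory generated by $M/t=i_*i^*M$, where $i:Y_0\to Y$.

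The cohomology sheaves of $i^*M$ are filtered, using powers of $\delta$, by coherent sheaves with trivial action. Since $Y_0$ is smooth, these lie in the thick subcategory generated by the $i^*\cL^m$ with trivial action. Finally, $\sigma$ acts on $i^*\cL$ by a $p$-th root of unity on the reduced scheme $Y_0$, so this is the given action. We conclude because $i_*i^*\cL^m=\cL^m/t$.
\end{proof}

Write $Z_n=\Spec k[t]/t^n\subset\A^1$.

\begin{lm}\label{lm:elliptic}
For every $m\geq1$ there are an affine curve $U$, an \'etale map $t:U\to\A^1$ with exactly one point $u$ over $0$, an elliptic scheme $X\to U$, and a section $\tau$ with $p\tau=0$, such that $\tau$ is nowhere zero on $U\setminus\{u\}$ and is zero on the subscheme $Z_m\subset U$.
\end{lm}
\begin{proof}
Choose an elliptic scheme over a smooth curve $C$ whose generic fibre is ordinary and whose fibre at some point $c$ is supersingular. A modular curve of level prime to $p$ will do \cite{KM}. Replace $C$ by its normalization in a finite extension of its function field, so that the generic fibre has a rational point of order $p$. By properness, this point extends to a section $\tau$. We have $\tau(c)=0$, as a supersingular curve has no $k$-point of order $p$.

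Shrink $C$ so that it is affine, $\tau$ vanishes only at $c$, and there is an \'etale map $C\to\A^1$ with $c$ as the only point over $0$. Let $U$ be the base change of $C$ along $t\mapsto t^m$, and pull back the elliptic scheme and $\tau$. The subscheme $Z_m\subset U$ maps to the reduced point $c$, so $\tau$ is zero on it.
\end{proof}

Let $\Coh(Z_n)$ denote the bounded derived category of coherent sheaves, and put $\cK_n=\Coh(Z_n)\otimes_k\Perf(R)$. This category is linear over $R[t]/t^n$, and pushforward gives an $R[t]$-linear equivalence
\begin{equation}\label{eq:colim}
\colim_n\cK_n\simeq\Perf_t(R[t]).
\end{equation}
Indeed, both sides are generated by the residue field, and for $n\geq2$ the transition maps on $\mathrm{Ext}^j_{Z_n}(k,k)$ are bijective for $j\le 1$ and zero for $j\geq2$.

The following proposition is the heart of the paper.

\begin{prop}\label{prop:cut}
For every $n\geq1$ there is an $R[t]$-linear category $\cC_n$ with the following properties.
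\begin{enumerate}
\item It has a single generator, it is smooth and proper over $R[t]$, and it is proper over $R$.
\item The pushforward $\cK_n\to\Perf_t(R[t])$ factors $R[t]$-linearly through $\cC_n$.
\item The base change $\Perf(R[t])\to\Perf(R[t]/t^n)$ factors $R[t]$-linearly through $\cC_n$.
\item Its motive in $\Mot_{R[t]}$ lies in the thick subcategory generated by the motives of the $S^{tG}$, where $S$ is a flat commutative $k[t]$-algebra with a $k[t]$-linear $G$-action.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lm:elliptic} with $m=2n$, let $\sigma$ act on $X$ by translation by $\tau$, and put $\cC_n=\cT(X)$. The map $t:X\to\A^1$ is smooth. The action is trivial on the elliptic curve $X_0$ and free elsewhere. The sum of the $p$ sections $j\tau$ is an invariant divisor, which defines an equivariant line bundle $\cL$ that is ample on $X_0$. So Lemma~\ref{lm:generate} applies. Also, the zero section restricts to a closed immersion
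$$e:Z_{2n}\to X,$$
which is equivariant for the trivial action on $Z_{2n}$.

(1) Finitely many powers of $\cL$ generate $\Perf(X_0)$, so the proof of Lemma~\ref{lm:generate} shows that $\cC_n$ has a single generator. The complexes $\RHom_X(\cL^m/t,\cL^{m'}/t)$ have finite-dimensional cohomology, because $X_0$ is proper. By Lemma~\ref{lm:tate}(1), $\cC_n$ is proper over $R$. An $R[t]$-module which is perfect over $R$ is perfect over $R[t]$, so $\cC_n$ is also proper over $R[t]$.

For smoothness, give $Y=X\times_{\A^1}X$ the diagonal action and consider the exterior product
$$\boxtimes:\cC_n\otimes_{R[t]}\cC_n\to\cT(Y).$$
It is fully faithful, by the K\"unneth formula for perfect complexes over $k[t]$ and Lemma~\ref{lm:tate}(2). It is essentially surjective, by Lemma~\ref{lm:generate} applied to $Y$ and $\cL\boxtimes\cL$. Identify $\cC_n^{\mathrm{op}}$ with $\cC_n$ by taking duals. The diagonal bimodule then becomes
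$$(M,N)\mapsto R\Gamma(X,M\otimes N)^{tG}\simeq\RHom_Y\big((\Delta_*\cO_X)^\vee,M\boxtimes N\big)^{tG}.$$
Here $\Delta_*\cO_X$ is an equivariant perfect complex, since $Y$ is regular. So the diagonal bimodule is corepresented by an object of $\cC_n\otimes_{R[t]}\cC_n$, which means that $\cC_n$ is smooth over $R[t]$.

(2) Pushforward along $Z_n\subset Z_{2n}\to X$, with the trivial action, is a $k[t]$-linear functor $\Coh(Z_n)\to\Perf([X/G])$. It induces $\cK_n\to\cC_n$. The functor corepresented by $\cO_X$ sends $\cC_n$ to $\Perf_t(R[t])$, by (1) and Lemma~\ref{lm:generate}. The composite sends $M\in\Coh(Z_n)$ to $R\Gamma(X,e_*M)^{tG}=M\otimes_kR$, as required.

(3) The first functor sends $R[t]$ to $\cO_X$. For the second, we claim that pullback along $Z_n\subset Z_{2n}\to X$ lands in the thick subcategory of $\Perf(Z_n\times BG)$ generated by the structure sheaf. That subcategory is $\Perf(k^{hG}\otimes_kk[t]/t^n)$. So after inverting $z$ we get an $R[t]$-linear functor $\cC_n\to\Perf(R[t]/t^n)$ which sends $\cO_X$ to the unit, and (3) follows.

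To prove the claim, put $\Lambda=k[t]/t^n$ and $\Lambda'=k[t]/t^{2n}$. Let $F'$ be a perfect $\Lambda'$-module with $G$-action, and let $F=F'\otimes_{\Lambda'}\Lambda$. By Lemma~\ref{lm:tate}(1), the $k[t]$-module $F$ lies in the thick subcategory generated by $k[t]$. Therefore
$$F\otimes_{k[t]}\Lambda\simeq F'\otimes_{\Lambda'}(\Lambda\otimes_{k[t]}\Lambda)$$
lies in the one generated by $\Lambda$. Model $\Lambda'\to\Lambda$ by the map of Koszul complexes $k[t][\zeta]\to k[t][\eta]$, where $d\zeta=t^{2n}$, $d\eta=t^n$ and $\zeta\mapsto t^n\eta$. Then $\Lambda\otimes_{k[t]}\Lambda$ is $\Lambda\oplus\Lambda\eta$ with zero differential, and $\zeta$ acts on it by zero. So it is $\Lambda\oplus\Lambda[1]$ as a $(\Lambda',\Lambda)$-bimodule. Hence $F$ is an equivariant retract of $F\otimes_{k[t]}\Lambda$, which proves the claim.

(4) Let $W,W'\subset X$ be $G$-stable opens. The restrictions $\cT(W\cup W')\to\cT(W)$ and $\cT(W')\to\cT(W\cap W')$ are Verdier quotients up to idempotent completion, with equivalent kernels, because this holds before inverting $z$. So the motives of these four categories form a pullback square. As $X$ is quasi-projective, it has a finite cover by $G$-stable affine opens, and their intersections are affine. For such an open $\Spec S$, the algebra $S$ is flat over $k[t]$, and Lemma~\ref{lm:generate} with $\cL=\cO$ gives $\cT(\Spec S)\simeq\Perf(S^{tG})$.
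\end{proof}

\begin{rmk}
The map $\HH(R[t]/R)\to\HH((R[t]/t^2)/R)$ is an equivalence in weight one, where both sides are $R[S^1]$. By (3), $R[S^1]$ is an equivariant summand of $\HH(\cC_2/R)$, although $\cC_2$ is smooth and proper over $R$. Such a summand is exactly what degeneration rules out in \cite{Ramzi}.
\end{rmk}

\section{The proof}

Let $\cS\subset\Motc_R$ be the localizing subcategory generated by those motives of smooth and proper $R$-linear categories which belong to $\Motc_R$. We must show that $\cS=\Motc_R$. Fix a colimit-preserving functor $E:\Mot_R\to\Sp$ which vanishes on $\cS$, and regard it as a finitary localizing invariant. In particular, $E(R)=0$. Fix also a triangular algebra $P=k[x_1,\dots,x_d]$, and put $A=P^{tG}$. By Lemma~\ref{lm:test} and Proposition~\ref{prop:triangular}(2), it is enough to prove that $E(A)=0$.

Let $V=\bigcup_jk[s^{1/2^j}]$, with trivial action, and consider the subring
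$$L=k\oplus\bigoplus_{q\in\Z[1/2],\ q>0}P\,s^q\ \subset\ V\otimes_kP.$$

\begin{prop}\label{prop:torsion}
We have $E(\Perf_s(L^{tG}))=0$.
\end{prop}
\begin{proof}
\emph{Step 1: Rees algebras.} Choose inductively weights $w_i\geq1$ for the variables $x_i$ so that $\delta x_i$ has weighted degree at most $w_i$. Let $F_aP$ be the space of polynomials of weighted degree at most $a$. For $t=s^{1/2^j}$, put
$$\widetilde P_j=\bigoplus_{a\geq0}F_aP\cdot t^a=k[t,\tilde x_1,\dots,\tilde x_d],\qquad\tilde x_i=t^{w_i}x_i.$$
This is a triangular algebra, graded by the power of $t$, and $G$ preserves the grading. The $\widetilde P_j$ increase with $j$, and their union is $L$. Hence $\Perf_s(L^{tG})$ is the colimit of the categories $\Perf_s(\widetilde P_j^{\,tG})$.

Fix $j$, and write $\widetilde P=\widetilde P_j$ and $B=\widetilde P^{\,tG}$. Being $s$-torsion is the same as being $t$-torsion. By \eqref{eq:colim}, we have $\Perf_t(B)=\colim_n\Perf(B)\otimes_{R[t]}\cK_n$. Since $E$ is finitary, it suffices to show that for each $n$ the canonical functor
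\begin{equation}\label{eq:functor}
\Perf(B)\otimes_{R[t]}\cK_n\to\Perf_t(L^{tG})
\end{equation}
factors through a smooth and proper category whose motive lies in $\Motc_R$.

\emph{Step 2: the smooth and proper category.} By Proposition~\ref{prop:cut}(2), the pushforward factors as $\cK_n\to\cC_n\to\Perf_t(R[t])$. As $\cC_n$ is dualizable over $R[t]$, the functor $\mathrm{Fun}_{R[t]}(\cC_n,-)\simeq\cC_n^\vee\otimes_{R[t]}-$ preserves filtered colimits. By \eqref{eq:colim}, we can therefore refine this to an $R[t]$-linear factorization
\begin{equation}\label{eq:refined}
\cK_n\to\cC_n\to\cK_m\to\Perf_t(R[t])
\end{equation}
for some $m\geq1$, in which the last functor is the pushforward.

Put $y_i=\prod_{g\in G}g\tilde x_i$. It is invariant, homogeneous of degree $pw_i$, and congruent to $\tilde x_i^{\,p}$ modulo $(t,\tilde x_1,\dots,\tilde x_{i-1})$. So $t,y_1,\dots,y_d$ is a homogeneous system of parameters, and $\widetilde P$ is finite and free over the polynomial ring $k[t,y]=k[t,y_1,\dots,y_d]$. By Lemma~\ref{lm:tate}(1), $B$ is perfect over $R[t,y]$. Define
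$$\cD=\Perf(B)\otimes_{R[t,y]}\big(\cC_n\otimes_R\cC_m\otimes_R\dots\otimes_R\cC_m\big).$$
Here $\cC_n$ is linear over $R[t]$, there are $d$ copies of $\cC_m$, and the $i$-th copy is linear over $R[y_i]$.

By Proposition~\ref{prop:cut}(1), the category in parentheses is $\Perf(C)$, for an algebra $C$ which is smooth over $R[t,y]$ and perfect over $R$. Thus $\cD=\Perf(D)$ with $D=B\otimes_{R[t,y]}C$. This algebra is perfect over $R$, because $B$ is perfect over $R[t,y]$. It is smooth over $B$ by base change, and $B$ is smooth over $R$ by Proposition~\ref{prop:triangular}(1). So $D$ is perfect over $D\otimes_BD^{\mathrm{op}}$, which is perfect over $D\otimes_RD^{\mathrm{op}}$. Hence $\cD$ is smooth and proper over $R$.

The motive of $\cD$ is a finitary localizing invariant of each of the $d+1$ factors in parentheses. By Proposition~\ref{prop:cut}(4) and Lemma~\ref{lm:tate}(2), it lies in the thick subcategory generated by motives of algebras
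$$\big(\widetilde P\otimes_{k[t,y]}(S_0\otimes_k\dots\otimes_kS_d)\big)^{tG},$$
where $S_0$ is flat over $k[t]$ and $S_i$ is flat over $k[y_i]$. The ring inside the Tate construction is an ordinary commutative ring. So the motive of $\cD$ lies in $\Motc_R$.

\emph{Step 3: the factorization.} Put $\overline B=B\otimes_{R[y]}R[y]/(y_1^m,\dots,y_d^m)$. By Proposition~\ref{prop:cut}(3), applied to each copy of $\cC_m$, base change along $B\to\overline B$ factors as
$$\Perf(B)\otimes_{R[t]}\cC_n\to\cD\to\Perf(\overline B)\otimes_{R[t]}\cC_n.$$
Next, $y_i^m$ lies in $P\,t^{mpw_i}$, which is contained in $t^mL$ because $pw_i>1$. So the canonical map $\widetilde P/t^m\to L/t^m$ factors through $\widetilde P/(t^m,y_1^m,\dots,y_d^m)$, as a map of $k[t]/t^m$-algebras with $G$-action. These quotients are all by regular sequences. Applying $(-)^{tG}$, we get a factorization of $R[t]/t^m$-algebras
$$B/t^m\to\overline B/t^m\to L^{tG}/t^m.$$
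Now $\cK_m$ is linear over $R[t]/t^m$, so $\Perf(B')\otimes_{R[t]}\cK_m\simeq\Perf(B'/t^m)\otimes_{R[t]/t^m}\cK_m$ for every $R[t]$-algebra $B'$. Base change along $B\to L^{tG}$ therefore factors as
$$\Perf(B)\otimes_{R[t]}\cK_m\to\Perf(\overline B)\otimes_{R[t]}\cK_m\to\Perf(L^{tG})\otimes_{R[t]}\cK_m.$$
Combining this with \eqref{eq:refined}, we see that \eqref{eq:functor} is the composite
\begin{multline*}
\Perf(B)\otimes_{R[t]}\cK_n\to\Perf(B)\otimes_{R[t]}\cC_n\to\cD\to\Perf(\overline B)\otimes_{R[t]}\cC_n\\
\to\Perf(\overline B)\otimes_{R[t]}\cK_m\to\Perf(L^{tG})\otimes_{R[t]}\cK_m\to\Perf_t(L^{tG}).
\end{multline*}
It passes through $\cD$, as we wanted.
\end{proof}

It remains to recover $A$ from $L$.

\begin{proof}[Proof of the Theorem]
Let $V\to k$ send all positive powers of $s$ to zero. Then $L$ is the pullback of $k\to P$ along the surjection $V\otimes_kP\to P$. Taking Tate constructions gives a pullback square of $R$-algebras
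$$\begin{CD}
L^{tG}@>>>V\otimes_kA\\
@VVV@VVV\\
R@>>>A.
\end{CD}$$
We have $k=\colim_jV/s^{1/2^j}$ and also $k=\colim_jL/s^{1/2^j}$. It follows that $R\simeq L^{tG}\otimes_Vk$, and so
$$R\otimes_{L^{tG}}(V\otimes_kA)\simeq(V\otimes_kA)\otimes_Vk\simeq A.$$
By Theorem~\ref{thm:LT}, $E$ sends the square to a pullback. The top map becomes an equivalence when $s$ is inverted. The localization sequences for the two upper corners therefore give a pullback square
$$\begin{CD}
E(\Perf_s(L^{tG}))@>>>E(\Perf_s(V\otimes_kA))\\
@VVV@VV\rho V\\
E(R)@>>>E(A).
\end{CD}$$
Both terms on the left vanish, the upper one by Proposition~\ref{prop:torsion}. Hence $\rho$ is an equivalence.

On the other hand, $\rho$ is zero on homotopy groups. Indeed, $\Perf_s(V\otimes_kA)$ is the filtered colimit of the categories $\Perf_t(A[t])$, for $t=s^{1/2^j}$. On each of them, $\rho$ is induced by $M\mapsto M/t$. This functor is the cofiber of an endomorphism of the forgetful functor $\Perf_t(A[t])\to\Perf(A)$, so it induces zero by additivity.

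Thus $E(A)=0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
For affine $X$, (1) is the case of a trivial action. The general case follows by Zariski descent. For (2), take the square-zero extension $S=k\oplus M$, with $M=k$ if $j$ is even and $M$ the augmentation ideal of $k[G]$ if $j$ is odd. As $R$ is $2$-periodic, $M^{tG}\simeq\Sigma^jR$. Since $(-)^{tG}$ is exact and symmetric monoidal on bounded complexes by Lemma~\ref{lm:tate}(2), $S^{tG}$ is the trivial square-zero extension $R\oplus\Sigma^jR$. Finally, base change preserves colimits of motives, and it preserves smooth and proper categories.
\end{proof}

\begin{rmk}
The excision argument makes sense for any $R$-algebra $A$. Commutativity is used in Proposition~\ref{prop:torsion}, where it provides smooth approximations which are finite over a central polynomial ring $k[t,y]$. A free algebra on two generators has no such central elements. A substitute for them is what we lack in order to prove that all of $\Mot_R$ is compactly generated.
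\end{rmk}

\end{document}
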